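\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Electric field scaling of hot electrons at a gated metal-insulator transition in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joule heating spoils the usual determination of the exponents $z$ and $\nu$ from electric field scaling at the 2D metal-insulator transition. We show that a resistive gate, acting as a heat sink, restores it. Raising the gate resistance increases the field needed to hold the resistivity fixed. Under dynamical scaling, the excess field has the exponent $a=1/[(z+1)\nu]$ for $z\le2$, although the nonlinearity is purely thermal. Without assuming dynamical scaling, we prove that the cooling power of a layer between two gates lies between $T^4$ and $T^3$, up to logarithms. This holds to first order in the gate resistance, for any strength of interaction and disorder, if the conductivity is nonzero and the compressibility is finite. The apparent dynamical exponent is then confined to the range from 1 to 2, which is optimal.
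\end{abstract}
\maketitle

The scaling theory of localization allows no metal at $B=0$ for independent electrons in a two-dimensional random potential \cite{aalr}. Dilute, strongly interacting electrons in silicon nevertheless behave as if they crossed a metal-insulator transition at a density $n_s=n_c$ \cite{k95,review}. Near that density their linear resistivity follows
\begin{equation}
\rho=f_1(\delta/T^{b}),\qquad b=1/z\nu ,\label{T}
\end{equation}
where $\delta=(n_s-n_c)/n_c$, the correlation length grows as $\xi\sim|\delta|^{-\nu}$, and the correlation time grows as $\xi^z$. Temperature scaling fixes only the product $z\nu$.

Kravchenko {\em et al.}~\cite{k96} separated the two factors by measuring the resistivity in a strong electric field $E$. They found
\begin{equation}
\rho=f_2(\delta/E^{a})\label{E}
\end{equation}
with $a=0.37\pm0.01$ and $b=0.83\pm0.08$. If the field acts directly on the critical fluctuations, then $a=1/[(z+1)\nu]$ \cite{rmp}, so that
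\begin{equation}
z=\frac{a}{b-a},\qquad \nu=\frac1a-\frac1b ,\label{znu}
\end{equation}
which gives $z\approx0.8$ and $\nu\approx1.5$. This method remains in use \cite{review,chanda}. Its weakness is Joule heating. If the field merely raises the electron temperature to $T_e$, and phonons remove a power proportional to $T_e^p$, then Eq.~(\ref{E}) holds with $a/b=2/p$ whatever the value of $z$ \cite{chow,rmp}. Overheating is strong in silicon \cite{amp,prus}. In SiGe \cite{leturcq} and in superconducting films \cite{parendo} it was found to account for the field scaling, and Ref.~\cite{parendo} concluded that $z$ and $\nu$ then cannot be separated in this way.

In this Letter we show how to separate them in the heating regime. A gate of sheet resistance $R$ absorbs heat from the electrons through the Coulomb interaction. Let $E_R$ and $E_0$ be the fields that produce the same $T_e$, at the same $\delta$, with a resistive gate and with a perfectly conducting one. Define the excess field by
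\begin{equation}
{\cal E}^2=E_R^2-E_0^2 .\label{excess}
\end{equation}
From dynamical scaling of the conductivity we derive
\begin{equation}
\rho=f_3\!\left[\frac{\delta}{({\cal E}/\sqrt R)^{a}}\right],\quad
a=\begin{cases}1/[(z+1)\nu], & z\le2,\\ 2b/3, & z\ge2,\end{cases}\label{main}
\end{equation}
and we express $f_3$ through equilibrium response functions. The phonon cooling law need not be known. We also prove that $b/2\le a\le2b/3$ under general conditions that do not include dynamical scaling. The work is theoretical. It gives no new measured exponents, and it takes Eq.~(\ref{T}) as given.

We consider a long, statistically homogeneous sample at $B=0$ and set $\hbar=k_B=1$. The heating regime is defined as usual: the electrons equilibrate among themselves much faster than they cool, so far from the contacts they are in a thermal state at $T_e$. Their resistivity is then given by Eq.~(\ref{T}) at $T_e$, and for $\delta\ne0$ it serves as a thermometer. The gate is an Ohmic sheet kept at the bath temperature $T$, and its coupling to the electrons is electrostatic. We work to first order in $\alpha=e^2R/\hbar=R/4.1\,{\rm k}\Omega$. Interactions and disorder within the layer are not treated as small.

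Let a dielectric of thickness $d$ and permittivity $\epsilon_1$ separate the layer from the gate, and let $\epsilon_2$ be the permittivity on the other side. With a perfect gate, a charge density wave $Q$ of wave vector ${\bf q}$ creates a potential $VQ$ in the layer and an image charge $-wQ$ on the gate, where
\begin{equation}
V=\frac{w\sinh qd}{\epsilon_1q},\qquad
\frac1w=\cosh qd+\frac{\epsilon_2}{\epsilon_1}\sinh qd .
\end{equation}
The capacitance per unit area is $C=1/V(0)$. We also consider a layer placed midway between two gates, each at distance $d$ and of resistance $2R$. All formulas below apply to it with $w=1/\cosh qd$ and $V=\tanh(qd)/2\epsilon_1q$. In either case $V$ is included in the Hamiltonian of the layer.

When $R\neq0$ the gate acquires a potential $\phi_g$, and its charge becomes $Q_g=-wQ+C_g\phi_g$. Here $C_g(q)$, of order $\epsilon q$, is the capacitance of that mode of the gate. Ohm's law and charge conservation give $i\omega Q_g=q^2\phi_g/R$. By reciprocity the layer feels the additional potential $w\phi_g=\delta V\,Q$. Eliminating $Q_g$, we find
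\begin{equation}
\delta V=\frac{-i\omega Rw^2}{q^2-i\omega RC_g}\simeq-\frac{i\omega Rw^2}{q^2}.\label{dV}
\end{equation}

Let $\chi({\bf q},\omega)$ be the exact charge susceptibility of the layer at $T_e$, averaged over disorder. The longitudinal conductivity in response to an external field is $\sigma_L=-i\omega\chi/q^2$. We denote its real part by
\begin{equation}
s({\bf q},\omega)=\omega\chi''({\bf q},\omega)/q^2\ge0 .
\end{equation}
Write $N(x)=1/(e^x-1)$, $N_e=N(\omega/T_e)$ and $N_g=N(\omega/T)$. By the fluctuation-dissipation theorem, the layer emits and absorbs a quantum $\omega$ with spectral weights $2\chi''N_e$ and $2\chi''(N_e+1)$. For the gate the weights are $2|{\rm Im}\,\delta V|N_g$ and $2|{\rm Im}\,\delta V|(N_g+1)$. The golden rule then gives a net transfer of $4\chi''|{\rm Im}\,\delta V|(N_e-N_g)\,d\omega/2\pi$ quanta per unit time for each ${\bf q}$. The power flowing to the gate per unit area is therefore
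\begin{equation}
P_g=\frac{2R}{\pi}\int_0^\infty\! d\omega\,\omega\,(N_e-N_g)\int_{\bf q}w^2\,s({\bf q},\omega),\label{P}
\end{equation}
with $\int_{\bf q}=\int d^2q/(2\pi)^2$. This is the heat dissipated by the image of the thermal currents in the layer.

The heat balance reads $E_R^2/\rho=P_0+P_g$, where $P_0\ge0$ is the power lost to phonons and to any other local sink. At fixed $T_e$, $T$ and $\delta$, the term $P_0$ cancels from Eq.~(\ref{excess}):
\begin{equation}
{\cal E}^2=\rho P_g .\label{balance}
\end{equation}
It is helpful to define a correlation length $\xi_j$ of the currents by replacing $\int_{\bf q}w^2s$ in Eq.~(\ref{P}) with the constant $1/\rho\xi_j^2$. Then
\begin{equation}
e{\cal E}\xi_j=(\pi\alpha/3)^{1/2}\,(T_e^2-T^2)^{1/2}.\label{length}
\end{equation}
This has the form of the condition $eE\xi\sim T$ that underlies Eq.~(\ref{znu}), with a small and known coefficient.

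The gate also changes $\rho$ and $P_0$ by relative amounts of order $\alpha$, up to logarithms. For $\rho\sim h/e^2$ we have $P_g\sim\alpha T_e^2/\xi_j^2$, so the relative error in Eq.~(\ref{balance}) is of order $P_0\xi_j^2/T_e^2$. We take this number to be small. When $\xi_j\sim T_e^{-1/z}$, it is the ratio of the phonon cooling rate to the critical relaxation rate, and its smallness is the criterion for the heating regime \cite{rmp}. It is not necessary that $P_g$ exceed $P_0$.

We first bound $P_g$ from above. Assume that the static charge susceptibility is at most $\bar C$ for all ${\bf q}$ throughout the critical region. The $f$-sum rule and the Kramers-Kronig relation give
\begin{equation}
\frac2\pi\int_0^\infty\! s\,d\omega\le\bar Cu^2,\qquad
\frac2\pi\int_0^\infty\!\frac{s}{\omega^2}\,d\omega\le\frac{\bar C}{q^2}.
\end{equation}
The first relation defines a velocity $u$. For a parabolic band $\bar Cu^2=n_se^2/m$, and on a lattice it is a constant set by the hopping. Since $xN(x)\le1$ and $x^3N(x)\le1.43$,
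\begin{equation}
P_g\le R\bar C\int_{\bf q}w^2\min\left(u^2T_e,\ 1.43\,T_e^3/q^2\right).
\end{equation}
Let $T_e<u/d$. The region $q<T_e/u$ contributes at most $T_e^3/4\pi$ to the integral. Elsewhere we use $w\le1/\cosh qd$ and $\int_1^\infty dx/(x\cosh^2x)<0.24$. Adding the two parts gives
\begin{equation}
P_g\le0.23\,R\bar C\,T_e^3\left[1+\ln\frac{u}{T_ed}\right].\label{upper}
\end{equation}

A lower bound requires showing that a layer that conducts at $q=0$ also conducts over a range of wave vectors. This follows from the finite speed of signals. Consider fermions on a lattice with bounded, finite-range hopping, a bounded random potential, and an exponentially decaying interaction. The two-gate potential $\tanh(qd)/q$ decays in this way in real space. Let $G({\bf r},t)$ be the averaged commutator of the charges on two sites, normalized so that
\begin{equation}
\chi''({\bf q},\omega)=\frac12\int dt\,e^{i\omega t}\sum_{\bf r}e^{-i{\bf q\cdot r}}G({\bf r},t).
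\end{equation}
The Lieb-Robinson theorem \cite{lr} states that
\begin{equation}
|G({\bf r},t)|\le A\min\left(1,\,e^{(v|t|-r)/\ell}\right),\label{LR}
\end{equation}
with constants $A$, $v$ and $\ell$ that do not depend on temperature or density. We assume that the uniform conductivity at thermal frequencies,
\begin{equation}
\bar\sigma=\frac{2}{\sqrt\pi\,T_e}\lim_{q\to0}\int_0^\infty\! d\omega\,e^{-\omega^2/T_e^2}s({\bf q},\omega),\label{sbar}
\end{equation}
stays above a positive constant as $T_e\to0$ at fixed $\delta/T_e^b$. The limit $q\to0$ is taken along the first axis. We claim that, for small $T_e$ and $T\le T_e/2$,
\begin{equation}
P_g\ge\frac{c\,R\,\bar\sigma\,T_e^4}{v^2\ln(v/\ell T_e)},\label{lower}
\end{equation}
where $c>0$ is a numerical constant.

To prove this, introduce the nonnegative function
\begin{equation}
F({\bf q})=q^2\!\int_0^\infty\! d\omega\,e^{-\omega^2/T_e^2}s
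=\sum_{\bf r}K({\bf r})\,e^{-i{\bf q\cdot r}} .
\end{equation}
At $B=0$, $\chi''$ is odd in $\omega$ and even in ${\bf q}$. The frequency integral is then Gaussian, and gives
\begin{equation}
K({\bf r})=\frac{i\sqrt\pi}{8}\,T_e^3\int dt\,t\,e^{-T_e^2t^2/4}\,G({\bf r},t).
\end{equation}
We use the exponential in Eq.~(\ref{LR}) for $|t|<r/2v$ and the constant for $|t|>r/2v$, obtaining
\begin{equation}
|K({\bf r})|\le AT_e\left[e^{-r/2\ell}+e^{-(T_er/4v)^2}\right].\label{K}
\end{equation}
In particular $F$ is smooth, and $\sup F=O(1/T_e)$. By Eq.~(\ref{sbar}), its second derivative at the origin is
\begin{equation}
\sqrt\pi\,T_e\bar\sigma=-\sum_{\bf r}r_1^2K({\bf r}).\label{moment}
\end{equation}

We cut off this sum at the distance
\begin{equation}
X=4vY/T_e,\qquad Y^2=5\ln(v/\ell T_e).
\end{equation}
Fix a smooth function $\eta$, with $0\le\eta\le1$, that equals 1 on $[0,1]$ and vanishes beyond 2. By Eq.~(\ref{K}), inserting $\eta(r/X)$ in Eq.~(\ref{moment}) changes the sum by $O(T_e^{-3}Y^2e^{-Y^2})=o(T_e)$. The Fourier transform of $-r_1^2\eta(r/X)$ is $X^4W(X{\bf q})$, where $W$ is a fixed bounded function that decays faster than any power. Hence
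\begin{equation}
\sqrt\pi\,T_e\bar\sigma=\int_{\bf q}X^4W(X{\bf q})F({\bf q})+o(T_e).
\end{equation}
The region $q>1/d$ contributes at most $X^2\,O[(d/X)^5]\sup F=o(T_e)$. In the remaining region we use $F\ge0$ and $|W({\bf k})|\le c_1/k^2$. This gives
\begin{equation}
\sqrt\pi\,T_e\bar\sigma\le c_1X^2\int_{q<1/d}\frac{F({\bf q})}{q^2}+o(T_e).\label{key}
\end{equation}
Finally, for $T\le T_e/2$ and $x=\omega/T_e$,
\begin{equation}
\omega(N_e-N_g)\ge\frac{T_e\,x}{2\sinh x}\ge\frac{T_e}{2}\,e^{-x^2}.
\end{equation}
Since $w$ decreases with $q$, Eq.~(\ref{P}) shows that $P_g$ is at least $RT_e\,w(1/d)^2/\pi$ times the integral in Eq.~(\ref{key}). This proves Eq.~(\ref{lower}).

The two bounds restrict any field exponent. Along a line of constant $\rho$, Eq.~(\ref{T}) gives $T_e\propto|\delta|^{1/b}$. If ${\cal E}\propto|\delta|^{1/a}$ on this line, then Eq.~(\ref{balance}) gives $P_g\propto T_e^{2b/a}$. Equations (\ref{upper}) and (\ref{lower}) require $3\le2b/a\le4$, that is,
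\begin{equation}
\frac12\le\frac ab\le\frac23,\qquad 1\le\frac{a}{b-a}\le2 .\label{window}
\end{equation}
Because $P_0\ge0$, the lower limits hold also for the unsubtracted field $E_R$, regardless of the phonons. The upper limits are proved for both geometries and the lower limits for two gates. With a single gate the interaction falls off as $r^{-3}$, and Eq.~(\ref{LR}) is an additional assumption.

We now derive Eq.~(\ref{main}), for either geometry. Let $\tilde\sigma({\bf q},\omega)$ be the response to the total electric field, so that
\begin{equation}
1/\sigma_L=1/\tilde\sigma+iq^2V/\omega .\label{screen}
\end{equation}
A noncritical part of the inverse compressibility has the form of the last term, and we count it in $V$ and $C$. In two dimensions the conductivity has zero scaling dimension \cite{fgg,rmp}. We use this hypothesis in the following form.

(i) As $T_e\to0$ at fixed ${\bf k}={\bf q}/T_e^{1/z}$, $x=\omega/T_e$ and $y=\delta/T_e^b$, the conductivity $\tilde\sigma$ tends locally uniformly to a function $\hat\sigma({\bf k},x,y)$. This function is continuous at ${\bf k}=0$ and has a positive real part there.

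(ii) The scaling region dominates Eq.~(\ref{P}). That is, the limit may be taken under the integrals, and the result is finite.

Suppose first that $z\le2$. In the variables of (i), the last term of Eq.~(\ref{screen}) is $iT_e^{2/z-1}Vk^2/x$. It tends to $i\lambda k^2/x$, with $\lambda=0$ for $z<2$ and $\lambda=1/C$ for $z=2$. Also $w\to1$. With $z_*=\min(z,2)$, Eq.~(\ref{P}) becomes
\begin{equation}
P_g=R\,T_e^{2+2/z_*}\,\Psi(y,T/T_e),\label{Pscal}
\end{equation}
where
\begin{align}
\Psi(y,\tau)={}&\frac2\pi\int_0^\infty\! dx\,x\,[N(x)-N(x/\tau)]\nonumber\\
&\times\int_{\bf k}{\rm Re}\left[\frac1{\hat\sigma({\bf k},x,y)}+\frac{i\lambda k^2}{x}\right]^{-1}.\label{Psi}
\end{align}
The cooling exponent $p=2+2/z$ is thus fixed by the critical point itself. It is exactly the value for which the heating relation $a/b=2/p$ coincides with Eq.~(\ref{znu}).

For $z>2$ the last term of Eq.~(\ref{screen}) cuts off the integral at $q\propto T_e^{1/2}\ll T_e^{1/z}$, so we set ${\bf k}={\bf q}/T_e^{1/2}$ instead. Equations (\ref{Pscal}) and (\ref{Psi}) follow again, with $\lambda=1/C$ and with $\hat\sigma$ taken at zero wave vector. The integral over wave vectors is now elementary. Let $\vartheta(\omega)$ be the phase of the uniform conductivity $\sigma(\omega)$. Since $\int_0^\infty dh\,{\rm Re}(1/\sigma+ih)^{-1}=\pi/2+\vartheta$, we obtain
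\begin{equation}
P_g=\frac{RC}{4\pi}\int_0^\infty\! d\omega\,\omega^2(N_e-N_g)\left[1+\frac{2\vartheta(\omega)}{\pi}\right].\label{local}
\end{equation}
The magnitude of the conductivity has dropped out. For $\vartheta=0$, in ordinary units,
\begin{equation}
P_g=\frac{\zeta(3)}{2\pi}\,\frac{RC\,k_B^3}{\hbar^2}\,(T_e^3-T^3),\label{cube}
\end{equation}
and for any local conductivity $P_g$ is at most twice this value.

For $T\ll T_e$ we combine Eqs.~(\ref{T}), (\ref{balance}) and (\ref{Pscal}), and put $a=bz_*/(z_*+1)$. Then $T_e$ cancels:
\begin{equation}
\rho=f_1(y),\qquad
\frac{\delta}{({\cal E}/\sqrt R)^{a}}=\frac{y}{[f_1(y)\Psi(y,0)]^{a/2}} .\label{param}
\end{equation}
This is Eq.~(\ref{main}), with $f_3$ given in terms of the parameter $y$. Data for all densities, fields and gate resistances fall on one metallic branch ($y>0$) and one insulating branch ($y<0$). For $z\le2$, inserting $a$ in Eq.~(\ref{znu}) returns the true $z$ and $\nu$.

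For $z\ge2$ the exponent saturates, so a measured $a=2b/3$ does not by itself establish $z=2$. Ordinary relaxation calorimetry completes the determination in that case. Hyperscaling gives an electronic specific heat $c_e\propto T^{2/z}$, which a regular term linear in $T$ can no longer mask. At weak bias and fixed $y$, the gate adds $c_e^{-1}\partial P_g/\partial T_e\propto RT^{2-2/z}$ to the thermal relaxation rate, and this fixes $z$.

Much of the result survives without assumption (ii). The integrand of Eq.~(\ref{P}) is nonnegative, so (i) and Fatou's lemma give $\liminf P_g/RT_e^{2+2/z_*}\ge\Psi>0$. For $z\ge2$, this and Eq.~(\ref{upper}) already give $a=2b/3$, up to a logarithm. For $z<2$ it gives $z\le a/(b-a)$, and (ii) is needed only to make this an equality. One way (ii) could fail is through slow localized dipoles, which add weight at $q\sim1/d$. This can be tested, because for $z<2$ Eq.~(\ref{Psi}) contains no explicit dependence on $d$.

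The range (\ref{window}) cannot be narrowed under the assumptions used to derive it. A diffusive conductor obeys Eq.~(\ref{cube}) and reaches the upper end. Free fermions on a half-filled honeycomb lattice reach the lower end. They have finite $\bar C$ and nonzero $\bar\sigma$, and both states involved in an emission lie within an energy of order $T_e$ of the Dirac point. The matrix element of the current is bounded, so the two momentum integrals give $P_g\propto T_e^4$.

Several ingredients of this analysis are known. Vishwanath, Moore and Senthil \cite{vms} showed that the coupling to a metallic ground plane is strictly marginal at 2D localization transitions in equilibrium. Equation (\ref{Pscal}) is the consequence of that marginality for heat flow. Coulomb coupling to a second layer was proposed as a cooling channel in Ref.~\cite{gamble}, and the $T^3$ law for two diffusive sheets, of which Eq.~(\ref{cube}) is a limit, is due to Kamenev and to Wise, Basko and Hekking \cite{kamenev}. Causality has been used to bound near-field heat transfer from above \cite{shim}, and light cones have been used to bound diffusion constants \cite{hhm}. Field scaling with the intrinsic exponent has been derived in particular bosonic models \cite{bosons}. What is added here is the scaling law (\ref{main}) for the heating regime, together with the bounds (\ref{upper}), (\ref{lower}) and (\ref{window}) for a general interacting and disordered layer.

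The effect is not small. For a 100~nm silicon oxide ($C=3.5\times10^{-4}$~F/m$^2$) and $R=100~\Omega$, Eq.~(\ref{cube}) gives $P_g\approx1.6\times10^{-3}\,(T_e/{\rm K})^3$~W/m$^2$. At the critical resistivity $3h/e^2$ of Ref.~\cite{k96} and $T_e=0.3$~K, this means ${\cal E}\approx18$~mV/cm and $\xi_j\approx2~\mu$m. The two fields in Eq.~(\ref{excess}) could be measured on two sections of one Hall bar, covered by gate films of different thickness. Each section would be calibrated by its own $n_c$ and linear resistivity. The ratio $a/b\approx0.45$ of Ref.~\cite{k96} lies below the range (\ref{window}) by about its uncertainty. It refers to the unsubtracted field at finite temperature, where phonons may dominate, and those data do not determine ${\cal E}$.

These results have three limitations besides the stated assumptions. First, the gate must stay cold. It can be anchored along the sides of a narrow bar, since its thermal conductance exceeds that of the layer by roughly $\rho/R$. Second, the exponents refer to the term linear in $R$. Because $R$ is marginal, higher orders may shift them by amounts of order $\alpha$, which is $0.024$ in the example. Third, the method needs $\xi_j\gg d$, so it measures the exponents of the gate-screened transition. Corrections of relative order $(\epsilon_2/\epsilon_1)qd$ amount to tens of percent in the example, and precise work will need thinner oxides or lower temperatures.

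In summary, a resistive gate removes heat from a critical 2D electron system at a rate set by the correlation length of its currents. The excess field needed to compensate this loss obeys a scaling law from which the phonons drop out. Under dynamical scaling it yields $z$ and $\nu$ separately for $z\le2$, in the heating regime where the conventional analysis fails. Independently of dynamical scaling, sum rules and the finite speed of signals confine the apparent dynamical exponent of a layer between two gates to the range from 1 to 2.

\begin{thebibliography}{99}
\bibitem{aalr} E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. {\bf 42}, 673 (1979).
\bibitem{k95} S. V. Kravchenko {\em et al.}, Phys. Rev. B {\bf 51}, 7038 (1995).
\bibitem{review} S. V. Kravchenko, V. M. Pudalov, and A. A. Shashkin, arXiv:2611.08677.
\bibitem{k96} S. V. Kravchenko, D. Simonian, M. P. Sarachik, W. Mason, and J. E. Furneaux, Phys. Rev. Lett. {\bf 77}, 4938 (1996); arXiv:cond-mat/9608101.
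\bibitem{rmp} S. L. Sondhi, S. M. Girvin, J. P. Carini, and D. Shahar, Rev. Mod. Phys. {\bf 69}, 315 (1997).
\bibitem{chanda} T. Chanda {\em et al.}, arXiv:2607.09244.
\bibitem{chow} E. Chow, H. P. Wei, S. M. Girvin, and M. Shayegan, Phys. Rev. Lett. {\bf 77}, 1143 (1996).
\bibitem{amp} B. L. Altshuler, D. L. Maslov, and V. M. Pudalov, arXiv:cond-mat/0003032.
\bibitem{prus} O. Prus, M. Reznikov, U. Sivan, and V. Pudalov, Phys. Rev. Lett. {\bf 88}, 016801 (2002).
\bibitem{leturcq} R. Leturcq {\em et al.}, arXiv:cond-mat/0107457.
\bibitem{parendo} K. A. Parendo, K. H. Sarwa B. Tan, and A. M. Goldman, Phys. Rev. B {\bf 74}, 134517 (2006).
\bibitem{lr} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. {\bf 28}, 251 (1972). For fermions and exponentially decaying interactions, see M. B. Hastings and T. Koma, Commun. Math. Phys. {\bf 265}, 781 (2006).
\bibitem{fgg} M. P. A. Fisher, G. Grinstein, and S. M. Girvin, Phys. Rev. Lett. {\bf 64}, 587 (1990).
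\bibitem{vms} A. Vishwanath, J. E. Moore, and T. Senthil, Phys. Rev. B {\bf 69}, 054507 (2004).
\bibitem{gamble} J. K. Gamble, M. Friesen, R. Joynt, and S. N. Coppersmith, arXiv:1104.2622; M. Prunnila and S. J. Laakso, arXiv:1207.5919.
\bibitem{kamenev} A. Kamenev, arXiv:1811.10187; J. L. Wise, D. M. Basko, and F. W. J. Hekking, arXiv:2002.00627.
\bibitem{shim} H. Shim, L. Fan, S. G. Johnson, and O. D. Miller, Phys. Rev. X {\bf 9}, 011043 (2019).
\bibitem{hhm} T. Hartman, S. A. Hartnoll, and R. Mahajan, Phys. Rev. Lett. {\bf 119}, 141601 (2017).
\bibitem{bosons} D. Dalidovich and P. Phillips, Phys. Rev. Lett. {\bf 93}, 027004 (2004); A. G. Green and S. L. Sondhi, Phys. Rev. Lett. {\bf 95}, 267001 (2005).
\end{thebibliography}
\end{document}
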